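# Sharp mixing rates for Hawkes processes and the diffusions they drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dion, Lemler and Löcherbach proved exponential ergodicity and β-mixing for scalar diffusions whose jumps are driven by a Hawkes process with exponential kernels. We treat general kernels, diffusions in any dimension, and jumps of linear growth under a sharp stability condition. For kernels of order $t^{-1-\theta}$ we obtain the β-mixing rate $t^{-\theta}$ for every $\theta>0$, and we show that it is optimal. Even for the Hawkes process alone, earlier bounds required $\theta>1$ and gave at best $t^{1-\theta}$. For linear Hawkes processes with kernel $h$, we show that β-mixing holds if and only if $\int t\min(|h|,|h|^2)\,dt<\infty$, and that it is exponential if and only if $h$ has an exponential moment.

## 1. Setting and results

We write $d_{TV}(P,Q)=\sup_A|P(A)-Q(A)|$. On $\mathbb R^d$, $|\cdot|$ is the Euclidean norm. For vectors and matrices indexed by $\{1,\dots,M\}$, it is the sum of the absolute values of the entries. Constants $c,C>0$ may change from line to line.

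### 1.1 The model

Let $f_i:\mathbb R\to\mathbb R_+$ be $\gamma_i$-Lipschitz and let $h_{ij}\in L^1(0,\infty)$ be real valued, for $1\le i,j\le M$. Put $H_{ij}=\gamma_i|h_{ij}|$. Throughout we assume:

**(H)** The matrix $K=\int_0^\infty H(s)\,ds$ has spectral radius $\rho(K)<1$.

By [3, Theorem 7] there is a stationary point process $N=(N^1,\dots,N^M)$ on $\mathbb R$, unique in law, with finite rates $m_j=\mathbb EN^j(0,1]$ and intensities
$$\lambda^i_t=f_i\Big(\sum_j\int_{(-\infty,t)}h_{ij}(t-v)\,N^j(dv)\Big).$$
Some statements also use:

**(S)** Each $\sqrt{f_i}$ is Lipschitz.

This holds if $\inf f_i>0$, and also for the softplus and logistic functions. We call $N$ *linear* if $h_{ij}\ge0$, $\gamma_i=1$ and $f_i(x)=\mu_i+x_+$ with all $\mu_i>0$. Linear processes satisfy (S).

With a Brownian motion $W$ independent of $N$, consider in $\mathbb R^d$ the equation
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+\sum_ja_j(X_{t-})\,N^j(dt).\tag{1}$$

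**(D)** The maps $b,\sigma$ are locally Lipschitz, $\sigma\sigma^{\top}$ is everywhere invertible, and $\sigma(x)=o(|x|)$ at infinity. The $a_j$ are Borel and locally bounded. There are real numbers $\kappa,\ell_1,\dots,\ell_M$ such that
$$\limsup_{|x|\to\infty}\frac{\langle x,b(x)\rangle}{|x|^2}\le-\kappa,\qquad \limsup_{|x|\to\infty}\frac{|x+a_j(x)|}{|x|}\le e^{\ell_j},\qquad \sum_jm_j\ell_j<\kappa .$$

No signs are imposed. The jumps may be expanding, or they may stabilize a transient diffusion.

Let $P_t$ be the semigroup of the diffusion without jumps, and let $J_j$ be the kernel of the map $x\mapsto x+a_j(x)$. If a configuration $\omega$ has points $t_1<\dots<t_n$ in $(s,t]$, of types $j_1,\dots,j_n$, set
$$Q^\omega_{s,t}=P_{t_1-s}J_{j_1}P_{t_2-t_1}\cdots J_{j_n}P_{t-t_n}.$$
Given $N$, a solution of (1) is a càdlàg Markov process with transition kernels $Q^N_{s,t}$. A *stationary solution* is a jointly stationary pair $(X,N)$ on $\mathbb R$ with this property.

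For a stationary process, let $A$ and $B$ be its restrictions to $(-\infty,0]$ and $(t,\infty)$. Its β-mixing coefficient is
$$\beta(t)=d_{TV}\big(\mathrm{Law}(A,B),\mathrm{Law}(A)\otimes\mathrm{Law}(B)\big).$$
The strong mixing coefficient $\alpha(t)\le\beta(t)$ is the same supremum taken over product events only.

### 1.2 Previous results

Dion, Lemler and Löcherbach [7] take $d=1$, $h_{ij}(t)=c_{ij}e^{-\alpha_{ij}t}$ and $f_i>0$. They assume that $b,\sigma$ are $C^2$, that $\sigma$ is bounded and uniformly elliptic, that the drift is dissipative, and that the jumps are sublinear or non-expanding at infinity. This is a case of (D) with $\ell_j=0<\kappa$. Under (H), they prove exponential ergodicity and β-mixing of $(X,Y)$, where $Y$ is the finite-dimensional Markov process that determines the intensity. I know of no mixing theorem for (1) with general kernels.

For $N$ alone, the best results I know for kernels of unbounded support are the following.

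* For linear processes with $\int t^{1+\nu}|h|<\infty$, one has $\alpha_N(t)=O(t^{-\nu'})$ for all $0<\nu'<\nu$. This is due to Cheysson and Lang [5] for $M=1$, and to Boly, Cheysson and Nguyen [2] for general $M$.
* Coupling and regeneration results appear in [3, 4, 9, 18]. In particular, Raad [18] treats $M=1$ and increasing $f$, with a stability condition on $h_+$ only. Let $\bar h$ be the decreasing envelope of $|h|$. His coupling time has a $p$-th moment if $\int t^{p+1}\log_+t\;\bar h(t)\,dt<\infty$, and an exponential moment if $\bar h$ has one.

For $|h(t)|\asymp t^{-1-\theta}$, these results require $\theta>1$ and give no rate better than $t^{1-\theta}$.

### 1.3 New results

Put $\Psi=\sum_{n\ge1}H^{*n}\in L^1$ and $R(t)=\int_t^\infty|\Psi(s)|\,ds$. For a splitting $h=h^{(1)}+h^{(2)}$ into integrable kernels, put
$$\Theta(t)=\int_t^\infty(s-t)|h^{(1)}(s)|\,ds+\Big(\int_t^\infty(s-t)|h^{(2)}(s)|^2ds\Big)^{1/2}.$$
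The splitting is *admissible* if $\Theta(0)<\infty$ and either (S) holds or $h^{(2)}=0$.

**Theorem 1 (mixing).** Under (D), equation (1) has a stationary solution, unique in law. For every admissible splitting,
$$\beta_{X,N}(t)\le C\big(e^{-ct}+\Theta(t/8)+R(t/8)\big).\tag{2}$$
Moreover:

(a) If $\int e^{\eta t}|h(t)|\,dt<\infty$ for some $\eta>0$, then $\beta_{X,N}(t)\le Ce^{-ct}$.

(b) Suppose $|h(t)|=O(t^{-1-\theta})$ as $t\to\infty$, with $\theta>0$. Under (S), $\beta_{X,N}(t)=O(t^{-\theta})$. Without (S), $\beta_{X,N}(t)=O(t^{1/2-\theta})$.

(c) Under (S), $\beta_{X,N}(t)\to0$ provided that
$$\int_0^\infty t\,\min\big(|h(t)|,|h(t)|^2\big)\,dt<\infty.\tag{3}$$

Since $\beta_N\le\beta_{X,N}$, these bounds also hold for $N$ alone. Condition (3) holds whenever $|h|$ has a decreasing integrable majorant $\bar h$, because then $t\bar h(t)\le\|\bar h\|_1$. Such kernels need no moment condition at all.

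**Theorem 2 (sharpness).** In (a)–(c), let $N$ be linear.

(a) If $\alpha_N(t)\le Ce^{-ct}$, then $h$ has an exponential moment.

(b) If some entry satisfies $h_{ij}(t)\ge ct^{-1-\theta}$ for large $t$, then $\alpha_N(t)\ge c't^{-\theta}$ for large $t$, with $c'>0$.

(c) If (3) fails, then $\beta_N(t)=1$ for every $t\ge0$.

(d) Let $N$ be arbitrary. Take $d=1$, $b(x)=-\kappa x$, $\sigma=1$ and $a_j(x)=(e^{\ell_j}-1)x$. If $\sum_jm_j\ell_j\ge\kappa$, then (1) has no stationary solution.

So for linear $N$, the conditions in Theorem 1(a) and (c) are necessary and sufficient. For power-law kernels, both mixing coefficients of $N$ and of $(X,N)$ have exact order $t^{-\theta}$. Criterion (3) is a point-process counterpart of the Ibragimov–Solev criterion for Gaussian sequences [13, Chapter IV].

An *input* is a locally integrable function $w:[0,\infty)\to\mathbb R^M$. Let $N^w$ be the process on $(0,\infty)$ with intensities
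$$f_i\Big(w_i(t)+\sum_j\int_{(0,t)}h_{ij}(t-v)N^{w,j}(dv)\Big).$$
An initial configuration $n$ on $(-\infty,0]$ corresponds to $w(t)=\int h(t-v)\,n(dv)$. Let $X^{x,w}$ solve (1) from $x$, driven by $N^w$. Let $D_{x,w}(t)$ be the total variation distance between the laws of $(X^{x,w},N^w)$ and of the stationary solution, both restricted to the whole half-line $(t,\infty)$.

**Theorem 3 (convergence to equilibrium).** Assume (D).

(a) Suppose $\int e^{\eta t}|h|<\infty$, and put $\|w\|_\eta=\int e^{\eta t}|w|$. With constants independent of $x$ and $w$,
$$D_{x,w}(t)\le C(1+|x|)\,e^{\|w\|_\eta}e^{-ct}.$$

(b) Suppose (S) holds, $|h(t)|=O(t^{-1-\theta})$ with $\theta>1/2$, and $|w(t)|=O(t^{-\theta})$. Then $D_{x,w}(t)=O(t^{1/2-\theta})$.

Exponential coupling of $N$ alone is essentially known. What is new in Theorems 1(a) and 3(a) is the joint statement under (D). The rate $t^{-\theta}$, criterion (3) and the lower bounds are, to my knowledge, new even for univariate linear Hawkes processes. We do not treat the weighted norms or the weakly dissipative drifts that are also considered in [7].

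**Method.** We gain a factor $t^{1/2}$ twice over the usual coupling. First, two stationary pasts have the same mean influence on the future, so only their fluctuations matter. Second, we compare the futures in Hellinger distance, which replaces an $L^1$ norm by an $L^2$ norm. Square-summability arguments of this second kind go back to Kakutani, and were used for chains of infinite order in [8, 14].

## 2. Estimates for Hawkes processes

We use the Poisson embedding of [3]. Let $\Pi$ be a unit-rate Poisson process on $\mathbb R\times\mathbb R_+\times\{1,\dots,M\}$, with natural filtration $(\mathcal F_t)$. A point $(t,z,i)$ is accepted if $z\le\lambda^i_t$.

The stationary process $N$ is constructed in [3] as an adapted functional of $\Pi$. The process $N^w$ is constructed uniquely, one point at a time. On $(0,\infty)$ we have $N=N^\zeta$, where
$$\zeta(s)=\int_{(-\infty,0]}h(s-v)N(dv),\qquad \mathbb E|\zeta(s)|\le C\int_s^\infty|h|.\tag{4}$$

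Write $N(g)=\sum_i\int g_i\,dN^i$ and
$$(\mathcal Kg)_j(v)=\sum_i\int_0^\infty g_i(v+s)H_{ij}(s)\,ds.$$
Young's inequality gives $\|\mathcal K^ng\|_p\le C|K^n|\,\|g\|_p$ for $1\le p\le\infty$. Let $u=\delta_0+|\Psi(s)|\,ds$. This is a finite measure with tail $R$.

**Lemma 4.** There are $\varepsilon_0,C>0$ with the following property. Suppose that, up to its explosion time, a point process $\xi$ on $(0,\infty)$ has intensity at most $\nu(t)+\int_{(0,t)}H(t-v)\xi(dv)$ componentwise, where $\nu\ge0$ is deterministic and locally integrable. Then $\xi$ does not explode. Moreover, if $g\ge0$ vanishes outside $[0,T]$ and $\|g\|_\infty\le\varepsilon_0$, then
$$\mathbb Ee^{N^w(g)}\le\exp\Big(C\|g\|_1+C\|g\|_\infty\int_0^T|w|\Big).\tag{5}$$

*Proof.* Choose $r>1$ with $r\rho(K)<1$, and set $\psi=\sum_{n\ge0}r^n\mathcal K^ng$. Then $\psi-r\mathcal K\psi=g$, $\|\psi\|_p\le C\|g\|_p$, and $\psi$ vanishes after $T$. For small $\varepsilon_0$ we have $e^{\psi_i}-1\le r\psi_i$.

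Let $\lambda$ be the intensity of $\xi$ and $\tau_n$ its $n$-th point. Then
$$\sum_i\int_0^{\tau_n}(e^{\psi_i}-1)\lambda^i\,ds\le r\int\psi\cdot\nu+\xi\big(r\mathcal K\psi\,1_{(0,\tau_n]}\big).$$
The exponential supermartingale associated with $\psi$ therefore gives
$$\mathbb E\exp\xi(g1_{(0,\tau_n]})\le\exp\Big(r\int\psi\cdot\nu\Big).$$
Letting $n\to\infty$ rules out explosion. Taking $\nu_i=f_i(0)+\gamma_i|w_i|$ gives (5). ∎

Let $\mathcal L_w$ be the law of $N^w$, and let $\mathcal L^t_w$ be the law of its restriction to $(t,\infty)$.

**Lemma 5.** Let $w,w'$ be inputs, and let $\Delta=\sum_i|N^{w,i}-N^{w',i}|$ be the discrepancy measure in the Poisson embedding. Then:

(a) $\mathbb E\Delta(ds)\le C\,(u*|w-w'|)(s)\,ds$.

(b) $d_{TV}(\mathcal L_w,\mathcal L_{w'})\le C\|w-w'\|_1$.

(c) Under (S), $d_{TV}(\mathcal L_w,\mathcal L_{w'})\le C\|w-w'\|_2$.

*Proof.* Parts (a) and (b) follow [3]. Let $\lambda,\lambda'$ be the two intensities. Discrepancies of type $i$ have intensity $|\lambda^i-\lambda'^i|$. The functions $e_i(s)=\mathbb E|\lambda^i_s-\lambda'^i_s|$ are locally integrable by Lemma 4, and
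$$e_i\le\gamma_i|w_i-w_i'|+(H*e)_i.$$
Iterating gives (a). Up to the first discrepancy we have $|\lambda^i-\lambda'^i|\le\gamma_i|w_i-w'_i|$, which gives (b).

For (c), regard $\lambda$ and $\lambda'$ as functionals of the *same* path $\omega$. On $(0,T]$, the law $\mathcal L_w$ has likelihood
$$p(\omega)=\prod_{(s,i)\in\omega}\lambda^i_s(\omega)\;\exp\Big(-\int_0^T|\lambda_s(\omega)|\,ds\Big);$$
see [6, §§7.2–7.3]. Define $p'$ and $p^*$ in the same way from $\lambda'$ and from $\lambda^{*i}=\sqrt{\lambda^i\lambda'^i}$. By Lemma 4 the intensity $\lambda^*$ is non-explosive, so $p^*$ is a probability density.

On a common path, the arguments of $f_i$ differ by exactly $w_i-w'_i$. If $L$ is a common Lipschitz constant of the $\sqrt{f_i}$, then
$$\sqrt{pp'}=p^*\exp\Big(-\frac12\sum_i\int_0^T\big(\sqrt{\lambda^i_s}-\sqrt{\lambda'^i_s}\big)^2ds\Big)\ge p^*e^{-L^2\|w-w'\|_2^2/2}.$$
Hence, on $(0,T]$,
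$$d_{TV}^2\le1-\Big(\int\sqrt{pp'}\Big)^2\le L^2\|w-w'\|_2^2.$$
Let $T\to\infty$. ∎

The next lemma rests on bounding the response to one added point, a device also used in [12, 20].

**Lemma 6.** There is $\varepsilon_1>0$ such that, for $g\in L^1(\mathbb R;\mathbb R^M)$ with $\|g\|_\infty\le\varepsilon_1$,
$$\mathbb E\exp\big(N(g)-\mathbb EN(g)\big)\le\exp\big(C\|g\|_2^2\big).\tag{6}$$
For all $g\in L^1\cap L^2$,
$$\operatorname{Var}N(g)\le C\|g\|_2^2.\tag{7}$$

*Proof.* First let $g$ have compact support. Consider $F=N^0(g)$, where $N^0$ has zero input and intensity $\lambda$. By (5), $F\in L^2$. The Clark–Ocone formula for Poisson processes [15, Theorem 1.1] states that
$$F-\mathbb EF=\int\psi\,d\tilde\Pi.$$
Here $\tilde\Pi$ is the compensated process, and $\psi(s,z,j)$ is a predictable version of $\mathbb E[F(\Pi+\delta_{(s,z,j)})-F(\Pi)\mid\mathcal F_{s-}]$.

An added point with $z>\lambda^j_s$ changes nothing. Otherwise it is accepted, and it changes the later input by $h_{\cdot j}(\cdot-s)$. By the iteration in Lemma 5(a), applied conditionally on the past, the later discrepancies of type $i$ have mean density at most $\Psi_{ij}(\cdot-s)$. Thus
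$$|\psi(s,z,j)|\le1_{\{z\le\lambda_s^j\}}\,\bar g_j(s),\qquad\bar g=\sum_{n\ge0}\mathcal K^n(|g_i|)_i,\qquad\|\bar g\|_p\le C\|g\|_p .$$

Let $A=\sum_j\iint(e^{2\psi}-1-2\psi)\,dz\,ds$. The exponential supermartingale gives $\mathbb Ee^{2(F-\mathbb EF)-A}\le1$. By Cauchy–Schwarz, $\mathbb Ee^{F-\mathbb EF}\le(\mathbb Ee^A)^{1/2}$. For small $\varepsilon_1$,
$$A\le4\sum_j\int\bar g_j^2\lambda^j\,ds\le C\|g\|_2^2+N^0\big(4\mathcal K(\bar g^2)\big).$$
The function $4\mathcal K(\bar g^2)$ vanishes at large times. Its supremum is at most $C\varepsilon_1^2\le\varepsilon_0$, and its $L^1$ norm is at most $C\|g\|_2^2$. So (5) proves (6) for $N^0$.

Now start the process with zero input at time $-T$. By Lemma 5(a), its discrepancy with $N$ has mean density at most $C(u*\mathbb E|\zeta|)(s+T)$ at time $s$. By (4), this is bounded and tends to $0$ as $T\to\infty$. The integrals of $g$ therefore converge in $L^1$, and Fatou's lemma gives (6) for $N$.

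Applying (6) to $\varepsilon g$ and letting $\varepsilon\to0$ gives (7) for bounded $g$ of compact support. Truncation and Fatou's lemma give both statements in general. ∎

## 3. Mixing of the Hawkes process

For a splitting of $h$ and $q=1,2$, put $G_q(s)=\|h^{(q)}\|_{L^q(s,\infty)}$, and let $G=G_1+G_2$. Then
$$\Theta(t)=\|G_1\|_{L^1(t,\infty)}+\|G_2\|_{L^2(t,\infty)}.$$

**Lemma 7.** Fix an admissible splitting. Suppose $w-w'=d_1+d_2$ on $(t,\infty)$, with $d_2=0$ unless (S) holds. Then
$$d_{TV}(\mathcal L^t_w,\mathcal L^t_{w'})\le C\Big(\|d_1\|_{L^1(t,\infty)}+\|d_2\|_{L^2(t,\infty)}+(G*u*|w-w'|)(t)\Big).$$

*Proof.* Run both processes with the same $\Pi$ until time $t$. Given $\mathcal F_t$, they continue as Hawkes processes whose inputs differ, at time $s>t$, by
$$\sum_{q=1,2}\Big(d_q(s)+\int_{(0,t]}h^{(q)}(s-v)\,(N^w-N^{w'})(dv)\Big).$$
By Minkowski's inequality, the $q$-th term has $L^q(t,\infty)$ norm at most
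$$\|d_q\|_{L^q(t,\infty)}+\int_{(0,t]}G_q(t-v)\,\Delta(dv).$$
Change the input in two steps, using Lemma 5(b) for $q=1$ and Lemma 5(c) for $q=2$. Then take expectations and apply Lemma 5(a). ∎

**Proposition 8.** For an admissible splitting and $t\ge12$,
$$\beta_N(t)\le C\big(\Theta(t/4)+R(t/4)\big).$$

*Proof.* Given $N|_{(-\infty,0]}$, the restriction of $N$ to $(t,\infty)$ has law $\mathcal L^t_\zeta$. Let $\zeta'$ be the input produced by an independent copy of the past. By convexity,
$$\beta_N(t)\le\mathbb E\,d_{TV}(\mathcal L^t_\zeta,\mathcal L^t_{\zeta'}).\tag{8}$$

Split $\zeta-\zeta'=d_1+d_2$ according to the splitting of $h$. A first-moment bound gives $\mathbb E|d_1(s)|\le CG_1(s)$. Since $d_2(s)$ is centered, (7) gives $\mathbb E|d_2(s)|^2\le CG_2(s)^2$. In particular,
$$\mathbb E|\zeta(s)-\zeta'(s)|\le CG(s).\tag{9}$$
Lemma 7 and Jensen's inequality now yield
$$\beta_N(t)\le C\,\Theta(t)+C\,(G*G*u)(t).$$

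The function $G_1$ is bounded, decreasing and integrable, so $G\in L^2$. For $y\ge1$,
$$\|G_1\|^2_{L^2(y,\infty)}\le G_1(y)\int_y^\infty G_1\le\Big(\int_{y-1}^\infty G_1\Big)^2,$$
and hence $\|G\|_{L^2(y,\infty)}\le\Theta(y-1)$.

By Cauchy–Schwarz, $G*G$ is bounded and $(G*G)(s)\le2\|G\|_2\|G\|_{L^2(s/2,\infty)}$. Splitting the measure $u$ at $t/3$ gives
$$(G*G*u)(t)\le C\,\Theta(t/3-1)+C\,R(t/3).$$
Finally, $t/3-1\ge t/4$ for $t\ge12$. ∎

We will also use a cruder bound that does not need (S). It follows directly from Lemma 5(a):
$$d_{TV}(\mathcal L_w^t,\mathcal L_{w'}^t)\le\mathbb E\Delta(t,\infty)\le C\int_t^\infty(u*|w-w'|)(s)\,ds.\tag{10}$$

## 4. The diffusion forgets its starting point exponentially fast

In this section we assume (D), and nothing about $h$ beyond (H). We view $X$ as a Markov process in the random environment $N$, in the spirit of [17, 19]. The contraction step adapts the argument of Hairer and Mattingly [10], with a weight that depends on the environment.

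### 4.1 Drift and minorization

Let $V(x)=(1+|x|^2)^{1/2}$, and let $\mathcal A$ be the generator of the diffusion. Decrease $\kappa$ and increase the $\ell_j$ slightly, keeping
$$\delta:=\tfrac14\Big(\kappa-\sum_jm_j\ell_j\Big)>0.$$
Then (D) gives $\mathcal AV\le-\kappa V+C$ and $J_jV\le e^{\ell_j}V+C$. In particular, the diffusion does not explode.

For a configuration $\omega$, write $|\omega|=\sum_j\omega^j$ and
$$S(s,t]=\sum_j\ell_j\,\omega^j(s,t]-\kappa(t-s),\qquad y(s,t]=t-s+|\omega|(s,t].$$
Itô's formula and induction on the number of jumps give
$$Q^\omega_{s,t}V\le e^{S(s,t]}V+C\int_{(s,t]}e^{S(v,t]}\big(dv+|\omega|(dv)\big).$$
So there is a constant $D$ such that $|S(s,t]|\le Dy(s,t]$ and
$$Q^\omega_{s,t}V\le e^{S(s,t]}V+\tfrac12e^{Dy(s,t]}\le2e^{Dy(s,t]}V.\tag{11}$$

We also have, for all $s>0$ and $L<\infty$,
$$\sup_{V(x),V(x')\le L}d_{TV}\big(P_s(x,\cdot),P_s(x',\cdot)\big)<1.\tag{12}$$
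Indeed, on any ball the generator is uniformly elliptic with Lipschitz coefficients. The diffusion killed on leaving the ball therefore has a time-$s$ transition density that is bounded below on compact subsets of the open ball [1].

### 4.2 Contraction

**Proposition 9.** There are measurable sets $E_n$ of configurations, with $\mathbb P(N\notin E_n)\le Ce^{-cn}$, such that for all $\omega\in E_n$ and all $x,x'$,
$$d_{TV}\big(Q^\omega_{0,n}(x,\cdot),Q^\omega_{0,n}(x',\cdot)\big)\le Ce^{-cn}\big(V(x)+V(x')\big).$$

*Proof.* **Step 1: typical environments.** Write $S_k=S(k-1,k]$ and $y_k=y(k-1,k]$. Define $E_n$ by three conditions:

1. $\sum_{k=1}^nS_k\le-3\delta n$.
2. $\sum_{k=1}^ny_k\le C_1n$.
3. $\sum_{k\in I}y_k<\delta n/(2D)$ for every $I\subset\{1,\dots,n\}$ with $|I|\le pn$.

For $\omega=N$ we have $\mathbb ES_k=-4\delta$. By (6), conditions 1 and 2 fail with exponentially small probability if $C_1$ is large.

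Also by (6), $\mathbb E\exp(\varepsilon\sum_{k\in I}y_k)\le e^{C|I|}$ for some fixed $\varepsilon>0$. For $p<1/2$, the number of sets $I$ in condition 3 is at most $e^{n\,\mathrm{ent}(p)}$, where $\mathrm{ent}$ is the binary entropy. So condition 3 fails with probability at most
$$\exp\big(n\,[\mathrm{ent}(p)+Cp-\varepsilon\delta/(2D)]\big).$$
Fix $p>0$ small enough that the bracket is negative.

From now on, fix $\omega\in E_n$. We may assume $V(x)+V(x')\le e^{\delta n}$, since otherwise the claim is trivial for $c\le\delta$.

**Step 2: a weight that is often bounded.** Define
$$r_0=\delta n,\qquad r_k=\max(r_{k-1}+S_k+\delta,\;Dy_k).$$
Call $k$ a *reset* if $r_k=Dy_k$. The quantity $r_k-r_{k-1}-S_k-\delta$ is at most $2Dy_k$ at a reset, and it is zero otherwise. Summing and using condition 1,
$$0\le r_n\le-\delta n+2D\sum_{k\text{ reset}}y_k .$$
By condition 3, there are more than $pn$ resets. By condition 2, at most $pn/4$ indices have $y_k>y_*:=4C_1/p$.

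Call $k\in\{2,\dots,n\}$ *good* if $k-1$ is a reset and $y_{k-1},y_k\le y_*$. There are at least $pn/2-1$ good indices. At each of them, $r_{k-1}\le Dy_*$.

**Step 3: coupling.** Run two chains $X_k,X'_k$ from $x,x'$ with kernels $Q^\omega_{k-1,k}$, using a maximal coupling at every step. Once they meet, they stay together. Set $U_k=e^{-r_k}(V(X_k)+V(X_k'))$, so that $U_0\le1$. Writing $\mathbb E_{k-1}$ for conditional expectation given the first $k-1$ steps, (11) gives
$$\mathbb E_{k-1}U_k\le e^{-\delta}U_{k-1}+1.\tag{13}$$

Put $L=8/(p(1-e^{-\delta}))$. We claim that if $k$ is good and $U_{k-1}\le L$, then the chains agree at step $k$ with conditional probability at least some $\varepsilon_*>0$ independent of $\omega$, $k$ and $n$.

Indeed, in that case both chains start the step in $\{V\le Le^{Dy_*}\}$. The interval $(k-1,k]$ contains an interval $(s,s+1/(2y_*)]$ with no point of $\omega$. By (11) and Markov's inequality, each process lies in $\{V\le4Le^{2Dy_*}\}$ at time $s$ with probability at least $1/2$. Now (12) bounds the distance between the two laws at time $s+1/(2y_*)$ away from $1$, and this distance cannot increase afterwards.

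Choose $\tau>0$ so small that $\tau L\le1$ and $1-\varepsilon_*+\tau(L+1)\le1-4\tau/p$. Let
$$\Phi_k=1_{\{X_k\ne X'_k\}}(1+\tau U_k).$$
By (13), for every $k$,
$$\mathbb E_{k-1}\Phi_k\le(1+\tau)\,\frac{1+\tau e^{-\delta}U_{k-1}}{1+\tau U_{k-1}}\,\Phi_{k-1}\le(1+\tau)\Phi_{k-1}.$$
If $U_{k-1}>L$, the fraction is at most $1-\tau L(1-e^{-\delta})/2=1-4\tau/p$. If $k$ is good and $U_{k-1}\le L$, the claim and (13) give
$$\mathbb E_{k-1}\Phi_k\le\big(1-\varepsilon_*+\tau(L+1)\big)\Phi_{k-1}\le(1-4\tau/p)\Phi_{k-1}.$$
Every good index thus contributes a factor $1-4\tau/p$, and
$$\mathbb P(X_n\ne X'_n)\le\mathbb E\Phi_n\le(1+\tau)^{n+1}(1-4\tau/p)^{pn/2-1}\le Ce^{-\tau n}.\qquad∎$$

Let $\xi,\xi'$ be any random points of $\mathbb R^d$, not necessarily independent of $N$. Proposition 9 and stationarity give
$$\mathbb E\,d_{TV}\big(Q^N_{s,s+t}(\xi,\cdot),Q^N_{s,s+t}(\xi',\cdot)\big)\le Ce^{-ct}+\mathbb E\min\big(1,Ce^{-ct}(V(\xi)+V(\xi'))\big).\tag{14}$$
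For $0<q\le1$, the right side is at most $Ce^{-cqt}\,\mathbb E[V(\xi)^q+V(\xi')^q]$.

### 4.3 The stationary solution

**Proposition 10.** Equation (1) has a stationary solution, unique in law. It satisfies $\mathbb EV(X_0)^q<\infty$ for small $q>0$, and
$$\beta_{X,N}(2t)\le\beta_N(t)+Ce^{-ct}.\tag{15}$$

*Proof. Existence.* Take $\omega=N$ and iterate (11) over unit intervals. This gives
$$\sup_{s\le0}Q^N_{s,0}V(0)\le Z_0:=2\sum_{k\ge0}\exp\big(S(-k,0]+Dy(-k-1,-k]\big).$$
By (6), for small $q>0$,
$$\mathbb EZ_0^q\le C\sum_{k\ge0}e^{-4\delta qk+Cq^2k}<\infty.$$

Let $Z_t$ be the time shift of $Z_0$. By Proposition 9, outside an event of probability at most $Ce^{-cn}$,
$$\sup_{s,s'\le-n}d_{TV}\big(Q^N_{s,0}(0,\cdot),Q^N_{s',0}(0,\cdot)\big)\le Ce^{-cn}Z_{-n}.$$
By Markov's inequality and Borel–Cantelli, $Q^N_{s,0}(0,\cdot)$ almost surely converges in total variation as $s\to-\infty$. The same holds at all integer terminal times, and hence at all real ones.

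The limits $\pi_t=\lim_{s\to-\infty}Q^N_{s,t}(0,\cdot)$ commute with time shifts and depend only on $N|_{(-\infty,t]}$. They satisfy $\pi_sQ^N_{s,t}=\pi_t$ and $\pi_0(V)\le Z_0$. Given $N$, let $X$ be the Markov process with these marginals and transitions. This is a stationary solution, and $\mathbb EV(X_0)^q\le\mathbb EZ_0^q$ by Jensen's inequality.

*Uniqueness.* For any stationary solution, apply (14) on $[-t,0]$ with $\xi=X_{-t}$ and $\xi'=0$. The right side tends to $0$, because the law of $X_{-t}$ does not depend on $t$. So $X_0$ has conditional law $\pi_0$ given $N$. By stationarity, this determines the law of $(X,N)$.

*Mixing.* Given $N$, let $\hat X$ start from $0$ at time $t$ and evolve with the kernels $Q^N$, independently of $X$. Put
$$A=(X,N)|_{(-\infty,0]},\qquad B=(X,N)|_{(2t,\infty)},\qquad\hat B=(\hat X,N)|_{(2t,\infty)}.$$
By the conditional Markov property and (14) with $\xi=X_t$, $\xi'=0$, the laws of $(A,B)$ and $(A,\hat B)$ are within $Ce^{-ct}$ in total variation. The same then holds for the laws of $B$ and $\hat B$.

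The law of $(A,\hat B)$ is obtained from that of $(N|_{(-\infty,0]},N|_{(t,\infty)})$ by applying a Markov kernel independently to each coordinate. This cannot increase the distance to the product of the marginals, and (15) follows. ∎

**Remark.** For exponential kernels and $f_i>0$, let $Y$ be the Markov process of [7], which is an adapted functional of $N$. The same proof gives (15) with $(N,Y)$ in place of $N$. By the Markov property, $(N,Y)$ mixes as fast as $Y$, and $Y$ is exponentially β-mixing by [7]. So the exponential β-mixing of the stationary pair $(X,Y)$ also extends to all coefficients satisfying (D).

## 5. Proofs of Theorems 1 and 3

We first bound $R$. Suppose $\int e^{\eta s}|h|<\infty$. For small $\eta'\in(0,\eta)$, the matrix $\int e^{\eta's}H(s)\,ds$ has spectral radius less than $1$. Hence
$$\int e^{\eta's}u(ds)<\infty.\tag{16}$$

In general, if a sum of $n$ terms exceeds $t$, then one of them exceeds $t/n$. So, entrywise,
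$$\int_t^\infty H^{*n}\le\sum_{k=1}^nK^{k-1}\Big(\int_{t/n}^\infty H\Big)K^{n-k}.$$
We have $|K^n|\le Cr^n$ for some $r<1$. If $|h(t)|=O(t^{-1-\theta})$, it follows that
$$R(t)\le C\sum_nn^{1+\theta}r^n\,t^{-\theta}\le Ct^{-\theta}.\tag{17}$$
In this power-law case we use the splitting $h^{(1)}=h1_{(0,t_0]}$ with $t_0$ large. It satisfies
$$G(t)\le C(1+t)^{-1/2-\theta},\qquad\Theta(t)\le C(1+t)^{-\theta}.\tag{18}$$

**Proof of Theorem 1.** Propositions 8 and 10 give existence, uniqueness and (2).

For (a), take $h^{(2)}=0$ and use (16).

For (c), take $h^{(1)}=h1_{\{|h|>1\}}$. Then (3) says that $\Theta(0)<\infty$, so $\Theta(t)\to0$. Also $R(t)\to0$.

Under (S), part (b) follows from (2), (17) and (18). Without (S) we may assume $\theta>1/2$, so that $G\in L^1$. Inequalities (8), (9) and (10) do not use (S). They give
$$\beta_N(t)\le C\int_t^\infty G*u\le C\int_{t/2}^\infty G+CR(t/2)=O(t^{1/2-\theta}).$$
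Now apply (15). ∎

**Proof of Theorem 3.** Let $D_w(s)$ be the total variation distance between the laws of $N^w$ and $N$ on $(s,\infty)$. By convexity, $D_w(s)\le\mathbb E\,d_{TV}(\mathcal L^s_w,\mathcal L^s_\zeta)$.

By (11), Jensen's inequality and (5), for a fixed small $q>0$,
$$\mathbb EV(X^{x,w}_s)^q\le CV(x)\exp\Big(s+\int_0^s|w|\Big).$$
Couple $(N^w,X_s^{x,w})$ with $(N,X_s)$ so that the point processes agree on $(s,\infty)$ with probability $1-D_w(s)$. On that event, both diffusions continue with the same kernels. Apply (14) on $[s,t]$, with $s=\varepsilon t$ and a fixed small $\varepsilon>0$. We obtain
$$D_{x,w}(t)\le D_w(\varepsilon t)+CV(x)\exp\Big(\int_0^t|w|-ct\Big).\tag{19}$$

(a) By (10), (4) and (16), $D_w(s)\le C(1+\|w\|_\eta)e^{-\eta's}$. Insert this in (19).

(b) Here $\int_0^t|w|=o(t)$, so the last term of (19) is exponentially small. For large $s$, (4) and (7) give $\mathbb E|\zeta(s)|^2\le Cs^{-2\theta}$. Therefore
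$$\mathbb E\|w-\zeta\|_{L^2(s,\infty)}=O(s^{1/2-\theta}).$$
The function $e=|w|+\mathbb E|\zeta|$ is locally integrable and $O(s^{-\theta})$, so $\int_0^se=O(s^{1/2})$. By (18), $G*e$ is bounded, and for large $s$,
$$(G*e)(s)\le Cs^{-1/2-\theta}\int_0^{s/2}e+Cs^{-\theta}\|G\|_1=O(s^{-\theta}).$$
By (17), $(G*u*e)(s)=O(s^{-\theta})$ as well. Lemma 7 with $d_1=0$ now gives $D_w(s)=O(s^{1/2-\theta})$. ∎

## 6. Proof of Theorem 2

For linear $N$ we use the cluster representation of Hawkes and Oakes [11]. Ancestors of type $j$ arrive at rate $\mu_j$. A point of type $j$ at time $v$ has children of type $i$ according to a Poisson process of intensity $h_{ij}(\cdot-v)$. The resulting clusters $\xi$ form a Poisson process $\Xi$, with intensity measure $\Lambda$ say, and $N=\sum_{\xi\in\Xi}\xi$. By (7),
$$\int\xi(g)^2\,\Lambda(d\xi)=\operatorname{Var}N(g)\le C\|g\|_2^2.\tag{20}$$

Fix $i,j$. A *pair* is a cluster that consists of an ancestor of type $j$ at some time $v$, one child of type $i$ at some time $s$, and nothing else. The pairs form a Poisson process in $(v,s)$, independent of the other clusters, with intensity
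$$c_0\,h_{ij}(s-v)\,dv\,ds,\qquad c_0=\mu_j\exp\Big(-\sum_kK_{kj}-\sum_kK_{ki}\Big)>0.$$

### Parts (a) and (b)

We show that for all $t\ge0$ and $L\ge1$,
$$\alpha_N(t)\ge\frac cL\int_{-L}^0\int_t^{t+L}h_{ij}(s-v)\,ds\,dv.\tag{21}$$
Taking $L=t$ then gives (b). Taking $L=1$ gives $\int_{t+1/2}^{t+3/2}h_{ij}\le C\alpha_N(t)$ for all $i,j$, which gives (a).

Let $A=N^j(-L,0]$ and $B=N^i(t,t+L]$. Let $Z$ count the pairs with $v\in(-L,0]$ and $s\in(t,t+L]$. It is Poisson, and its mean $z$ is $c_0$ times the double integral in (21). In particular $z\le CL$.

We have $A=A_0+Z$ and $B=B_0+Z$, where $(A_0,B_0)$ is independent of $Z$. By (7), $A_0$ and $B_0$ have variance at most $CL$. Put
$$F_1=\arctan\frac{A-\mathbb EA}{\sqrt L},\qquad F_2=\arctan\frac{B-\mathbb EB}{\sqrt L},\qquad\phi_k(n)=\mathbb E[F_k\mid Z=n].$$

Given $Z$, both $F_1$ and $F_2$ are increasing functions of the Poisson process of the remaining clusters. By the Harris–FKG inequality [16, Theorem 20.4], their conditional covariance is nonnegative. With $Z'$ an independent copy of $Z$, this gives
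$$\operatorname{Cov}(F_1,F_2)\ge\tfrac12\,\mathbb E\big[(\phi_1(Z)-\phi_1(Z'))(\phi_2(Z)-\phi_2(Z'))\big].$$
The integrand is nonnegative, because both $\phi_k$ are increasing.

Let $T=\max(|Z-z|,|Z'-z|)$. Then $\mathbb ET^4\le2(z+3z^2)\le CzL$ and $\mathbb E(Z-Z')^2=2z$. So for a large constant $r$, independent of $t$ and $L$,
$$\mathbb E\big[(Z-Z')^2;\,T\le r\sqrt L\big]\ge2z-\frac{4\,\mathbb ET^4}{r^2L}\ge z .$$

By Chebyshev's inequality, each of $A_0,B_0$ lies within $C\sqrt L$ of its mean with probability at least $1/2$. The derivative of $\arctan$ is bounded below on compact sets. Hence, on $\{T\le r\sqrt L\}$,
$$|\phi_k(Z)-\phi_k(Z')|\ge c\,|Z-Z'|/\sqrt L,\qquad k=1,2.$$
It follows that $\operatorname{Cov}(F_1,F_2)\ge cz/L$. The standard inequality $|\operatorname{Cov}(F_1,F_2)|\le4\|F_1\|_\infty\|F_2\|_\infty\,\alpha_N(t)$ proves (21).

### Part (c)

If (3) fails, then $\int s\min(h_{ij},h_{ij}^2)\,ds=\infty$ for some $i,j$. Fix $t\ge0$ and define
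$$\varphi(v,s)=\min\big(1,h_{ij}(s-v)\big)\,1_{(-L,0]}(v)\,1_{(t,t+L]}(s),\qquad I_L=\iint\varphi(v,s)\,h_{ij}(s-v)\,dv\,ds.$$
Then $\|\varphi\|_2^2\le I_L$. As $L\to\infty$,
$$I_L\uparrow\int_t^\infty(s-t)\min\big(h_{ij}(s),h_{ij}(s)^2\big)\,ds=\infty.$$
We separate the joint law of the past and the future from the product law by the statistic
$$T_L=\iint\varphi(v,s)\,\big(N^j(dv)-m_j\,dv\big)\big(N^i(ds)-m_i\,ds\big).$$

*Under the product law.* Applying (7) in each variable in turn gives $\mathbb ET_L^2\le C\|\varphi\|_2^2\le CI_L$. So the event $\{T_L>c_0I_L/2\}$ has probability tending to $0$.

*Under the joint law.* Put $\Phi(\xi,\xi')=\iint\varphi(v,s)\,\xi^j(dv)\,\xi'^i(ds)$. Only clusters that meet $(-L,t+L]$ contribute, and they have finite $\Lambda$-measure. We have
$$T_L=\iint\Phi\;d(\Xi-\Lambda)\,d(\Xi-\Lambda)=\sum_{\xi\in\Xi}\Phi(\xi,\xi)+\mathcal I_2(\Phi),$$
where $\mathcal I_2$ is the double Wiener–Itô integral, that is, the compensated double integral with the diagonal removed. It satisfies $\mathbb E\,\mathcal I_2(\Phi)^2\le2\|\Phi\|^2_{L^2(\Lambda\otimes\Lambda)}$; see [16, Chapter 12]. Applying (20) in each variable gives
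$$\mathbb E\,\mathcal I_2(\Phi)^2\le C\|\varphi\|_2^2\le CI_L.$$

Since $\Phi\ge0$, the diagonal sum is at least the sum over pairs alone. That smaller sum has mean $c_0I_L$ and variance $c_0\iint\varphi^2h_{ij}\le c_0I_L$. By Chebyshev's inequality, the event $\{T_L>c_0I_L/2\}$ has probability tending to $1$. Hence $\beta_N(t)=1$.

### Part (d)

Suppose that a stationary solution exists. Define $S$ as in Section 4, with the given $\kappa$ and $\ell_j$. Given $N$ and $X_{-T}$, the variable $X_0$ is Gaussian with variance $\int_{-T}^0e^{2S(s,0]}ds$. Put
$$v_t=\int_{-\infty}^te^{2S(s,t]}\,ds.$$
Letting $T\to\infty$ gives $\mathbb P(|X_0|\le r\mid N)\le r/\sqrt{v_0}$ for every $r$. So $v_0<\infty$ almost surely.

The process $v$ is stationary, and $v_1>e^{2S(0,1]}v_0$. Let $\chi_n(x)=\max(-n,\min(x,n))$. The variable $\chi_n(\log v_1)-\chi_n(\log v_0)$ has mean zero, and it is bounded below by the integrable variable $-2|S(0,1]|$. Fatou's lemma gives
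$$0\ge\mathbb E\log\frac{v_1}{v_0}>2\,\mathbb ES(0,1]=2\Big(\sum_jm_j\ell_j-\kappa\Big).$$
This contradicts $\sum_jm_j\ell_j\ge\kappa$. ∎
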